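\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kw}{\mathbb{K}_\omega}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\VCSP}{VCSP}

\begin{document}
\title[Commutative operations and the infinite-domain CSP]{Commutative operations and the infinite-domain constraint satisfaction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the theorem of Bulatov and Zhuk, a finite structure is tractable if it has a commutative binary polymorphism or, more generally, a Siggers polymorphism. We study this hypothesis on infinite domains. We show that the core of every $\omega$-categorical structure with a Siggers polymorphism is distal, and that it is finite unless the structure pp-constructs the order of the rationals. Tractability follows when the strict order property fails, and also when the polymorphism comes from an irregular variety of commutative, idempotent groupoids. If the core is finitely homogeneous, the problem lies in $\mathbf{NP}$. We do not decide whether a Siggers polymorphism makes every $\omega$-categorical structure tractable. We also show that some assumption of symmetry is needed even without hard constraints: every decision problem is polynomial-time Turing equivalent to a valued constraint satisfaction problem with costs in $\{0,1,2\}$ and a commutative, idempotent multimorphism.
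\end{abstract}

\maketitle

\section{Introduction}

A constraint satisfaction problem (CSP) asks whether a given finite structure admits a homomorphism to a fixed structure, the template. Graph coloring and linear equations over a finite field are examples with finite templates. Acyclicity of digraphs and many problems of scheduling and temporal reasoning require infinite ones. We call a template \emph{tractable} if its CSP lies in $\mathbf{P}$.

Bergman and Failing \cite{BF} set out to show that a commutative, idempotent binary polymorphism makes a finite template tractable. They succeeded for several varieties of commutative, idempotent groupoids (CI-groupoids), chiefly by decomposing a groupoid into a semilattice of quasigroups. The Algebraic Dichotomy Conjecture, of which this was a test case, has since been proved by Bulatov \cite{Bul} and Zhuk \cite{Zhuk}.

For infinite templates the question remains. Without some restriction every decision problem is equivalent to a CSP \cite{BG}. The usual restriction is $\omega$-categoricity, under which polymorphisms still determine complexity. This class has no dichotomy either \cite{BG,GJKMP}, even among stable structures \cite{BBHS}. The conjecture of Bodirsky and Pinsker therefore concerns a smaller class, the reducts of finitely bounded homogeneous structures. Its criterion is the Siggers identity modulo outer endomorphisms \cite{BP}. Less is known about identities that hold exactly. Quasi near-unanimity polymorphisms suffice for tractability on all $\omega$-categorical templates \cite{BD}, and semilattice polymorphisms suffice when the template can be sampled efficiently \cite{BMT}.

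In this paper we take the exact Siggers identity, which includes the commutative case, and assume nothing about the template beyond $\omega$-categoricity. We prove that the core of such a template is distal, and that it can be infinite only if the template defines an order. So the theorem of Bulatov and Zhuk holds word for word for $\omega$-categorical templates without the strict order property. It also holds for every irregular variety of CI-groupoids, and for semilattices of such groupoids in which all chains are finite.

This falls short of a full answer. When an order is present we obtain no polynomial-time algorithm, only membership in $\mathbf{NP}$ for finitely homogeneous cores. We do not settle the conjecture of Bodirsky and Pinsker.

Section~\ref{sec:prelim} contains the background. In Section~\ref{sec:cliques} we show that every infinite core pp-constructs an infinite clique or an infinite chain, and in Section~\ref{sec:main} we deduce the main result. The use of an identity to force a loop in an invariant graph goes back to Siggers \cite{Sig}, and in the $\omega$-categorical setting to Barto and Pinsker \cite{BP}. Sections~\ref{sec:CI} and~\ref{sec:hom} treat CI-groupoids and finitely homogeneous cores. In Section~\ref{sec:other} we drop $\omega$-categoricity. There we use one of the Bol-Moufang varieties of \cite{BF} to show that the dichotomy of Thapper and \v{Z}ivn\'y \cite{TZ} for finite-valued problems fails on infinite domains.

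\section{Preliminaries}\label{sec:prelim}

Templates are countable relational structures of finite signature. For a template $\A$, the problem $\CSP(\A)$ asks whether a given finite structure has a homomorphism to $\A$. Two structures are \emph{homomorphically equivalent} if each has a homomorphism to the other. In that case they have the same CSP.

A \emph{polymorphism} of $\A$ is a homomorphism $\A^n\to\A$. A \emph{pp-formula} is an existentially quantified conjunction of atomic formulas. Homomorphisms preserve pp-formulas, and polymorphisms preserve the relations that they define.

\begin{defn}
A \emph{Siggers operation} is a $6$-ary operation $s$ satisfying
\[ s(x,y,x,z,y,z)\approx s(y,x,z,x,z,y). \]
An identity with exactly one operation symbol on each side is said to have \emph{height one}.
\end{defn}

We do not require $s$ to be idempotent. Any commutative binary operation yields the Siggers operation $s(x_1,\dots,x_6)=x_1x_2$.

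\begin{thm}[\cite{Bul,Zhuk}; see also \cite{Sig,BOP}]\label{thm:BZ}
A finite template with a Siggers polymorphism is tractable.
\end{thm}

A countable structure is \emph{$\omega$-categorical} if its automorphism group has finitely many orbits on $n$-tuples for each $n$. We allow finite structures here. By the theorem of Ryll-Nardzewski, the orbits correspond to the complete types over the empty set, and every relation invariant under automorphisms is first-order definable. We need two further facts.

\begin{lem}[\cite{BD}]\label{lem:compact}
A countable structure has a homomorphism to an $\omega$-categorical structure $\A$ if each of its finite substructures does.
\end{lem}

\begin{thm}[\cite{Bod}]\label{thm:core}
Every $\omega$-categorical structure $\A$ is homomorphically equivalent to an $\omega$-categorical structure $\C$ in which each orbit of tuples is pp-definable. The structure $\C$ is unique up to isomorphism.
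\end{thm}

This $\C$ is the model-complete core of $\A$, which we call simply the \emph{core}. The infinite clique $\Kw=(\N,\neq)$ and the chain $(\Q,<)$ are their own cores.

\begin{defn}[\cite{BOP}]
We say that $\A$ \emph{pp-constructs} a digraph $\mathbb{G}$ if, for some $k$, a pp-formula with $2k$ free variables defines a digraph on $A^k$ that is homomorphically equivalent to $\mathbb{G}$.
\end{defn}

A pp-formula defines homomorphically equivalent digraphs in $\A$ and in its core, so the two pp-construct the same digraphs. Height one identities pass from the polymorphisms of a structure to those of any homomorphically equivalent structure. To see this, let $g$ and $h$ be homomorphisms into and out of the first structure, and replace each $f$ by $h(f(g(x_1),\dots,g(x_n)))$. Since polymorphisms act coordinatewise on $A^k$, these identities also pass to every pp-constructed digraph.

Finally we recall a notion of Simon \cite{Sim13}, in the form given by \cite[Lemma~2.7]{Sim13}. A linearly ordered sequence of tuples is \emph{indiscernible over} a tuple $b$ if its increasing subsequences of any given finite length all have the same type over $b$. When $b$ is empty we say \emph{indiscernible}.

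\begin{defn}\label{def:distal}
A structure is \emph{distal} if the following hold in all of its elementary extensions.
\begin{enumerate}[(i)]
\item There is no indiscernible sequence $(a_i)_{i\in\N}$, tuple $b$ and formula $\varphi$ such that $\varphi(a_i,b)$ holds precisely for even $i$.
\item If $(a_q)_{q\in\Q}$ is indiscernible and $(a_q)_{q\neq0}$ is indiscernible over $b$, then $(a_q)_{q\in\Q}$ is indiscernible over $b$.
\end{enumerate}
\end{defn}

Condition (i) says that the independence property fails. Finite structures and $(\Q,<)$ are distal. The clique $\Kw$ is not: take the $a_q$ distinct and $b=a_0$.

\section{Cliques and chains}\label{sec:cliques}

In this section $\C$ is the core of an arbitrary $\omega$-categorical structure. No polymorphism is assumed. We begin with an observation about a loopless pp-definable digraph on $C^k$. If it contains complete digraphs of every finite size, then it is homomorphically equivalent to $\Kw$. Any injection into $\N$ is a homomorphism in one direction, and Lemma~\ref{lem:compact} supplies the other.

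\begin{lem}\label{lem:nondistal}
If $\C$ is not distal, then it pp-constructs $\Kw$.
\end{lem}

\begin{proof}
We first find, in an elementary extension, an indiscernible sequence $(a_i)$, a tuple $b$, and distinct complete types $p$ and $p'$ with the following property.
\begin{itemize}
\item[$(*)$] Whenever $1\le j\le n$, there are indices $i_1<\dots<i_n$ such that $(a_{i_j},b)$ has type $p$, while $(a_{i_l},b)$ has type $p'$ for every $l\neq j$.
\end{itemize}

Suppose that condition (i) of Definition~\ref{def:distal} fails. The tuples $(a_i,b)$ have only finitely many types. Let $p$ be one that occurs for infinitely many even $i$, and $p'$ one that occurs for infinitely many odd $i$. The formula $\varphi$ distinguishes them, and $(*)$ holds.

Suppose instead that (ii) fails. Then some increasing subsequence
\[ (a_{q_1},\dots,a_{q_l},a_0,a_{q_{l+1}},\dots,a_{q_m}) \]
has a type over $b$ different from the common type of the subsequences of that length which avoid the index $0$. Let $J$ be an open interval that contains $0$ and none of $q_1,\dots,q_m$. Append $a_{q_1},\dots,a_{q_m}$ to $b$. Now $(a_q,b)$ has one and the same type $p'$ for all nonzero $q\in J$, and $(a_0,b)$ has a different type $p$. The sequence $(a_q)_{q\in J}$ satisfies $(*)$.

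By Theorem~\ref{thm:core}, the types $p$ and $p'$ are isolated by pp-formulas $\psi$ and $\psi'$. Put
\[ E(x,x')\iff \exists y\,\bigl(\psi(x,y)\wedge\psi'(x',y)\bigr). \]
This digraph has no loop, because $p\neq p'$. By $(*)$ and indiscernibility, $E(a_i,a_j)$ holds both when $i<j$ and when $i>j$. So $E$ contains complete digraphs of every finite size in the elementary extension, and hence in $\C$.
\end{proof}

\begin{lem}\label{lem:infinite}
If $\C$ is infinite, then some pp-definable binary relation on $C$ forms a digraph homomorphically equivalent to $(\Q,<)$ or to $\Kw$.
\end{lem}

\begin{proof}
By Ramsey's theorem there are distinct elements $a_0,a_1,\dots$ and an orbit $O$ of pairs with $(a_i,a_j)\in O$ for all $i<j$. The relation $O$ is pp-definable and has no loop.

Suppose that $O$ has no directed cycle. Its transitive closure extends to a linear order on $C$, which embeds in $(\Q,<)$. In the other direction every finite chain maps to $(C,O)$, and so does $(\Q,<)$ by Lemma~\ref{lem:compact}.

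Otherwise let $m\ge2$ be the least length of a closed directed walk in $O$. Let $E$ be the composite of $m-1$ copies of $O$. Then $E$ is pp-definable and has no loop. The pair $(a_0,a_{m-1})$ lies in both $O$ and $E$. As $O$ is an orbit, $O\subseteq E$. The reverse of an edge on a closed walk of length $m$ lies in both $O^{-1}$ and $E$, so likewise $O^{-1}\subseteq E$. Thus $(a_i,a_j)\in E$ for all $i\neq j$, and $(C,E)$ is homomorphically equivalent to $\Kw$.
\end{proof}

The two lemmas determine exactly which identities force a core to be distal, and which force it to be finite.

\begin{thm}\label{thm:identities}
Let $\Sigma$ be a set of height one identities, and let $\mathcal{K}$ be the class of $\omega$-categorical templates with polymorphisms satisfying $\Sigma$.
\begin{enumerate}[\normalfont(1)]
\item All members of $\mathcal{K}$ have distal cores if and only if $\Kw\notin\mathcal{K}$.
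\item All members of $\mathcal{K}$ have finite cores if and only if $\Kw\notin\mathcal{K}$ and $(\Q,<)\notin\mathcal{K}$.
\end{enumerate}
\end{thm}

\begin{proof}
Both digraphs are infinite cores, and $\Kw$ is not distal. This gives necessity. Sufficiency follows from Lemmas~\ref{lem:nondistal} and~\ref{lem:infinite}, since $\Sigma$ passes to pp-constructed digraphs.
\end{proof}

\section{Main result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $\A$ be an $\omega$-categorical template with a Siggers polymorphism, and let $\C$ be its core. Then $\C$ is distal, and exactly one of the following holds.
\begin{enumerate}[\normalfont(a)]
\item $\C$ is finite. In this case $\A$ is tractable.
\item There is a pp-definable binary relation $\rho$ on $A$ such that $(A,\rho)$ is homomorphically equivalent to $(\Q,<)$.
\end{enumerate}
\end{thm}

\begin{proof}
The tuples $(0,1,0,2,1,2)$ and $(1,0,2,0,2,1)$ differ in every coordinate, and a Siggers operation takes the same value on them. So $\Kw$ has no Siggers polymorphism, and $\C$ does not pp-construct $\Kw$. By Lemma~\ref{lem:nondistal}, $\C$ is distal.

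If $\C$ is finite, it inherits a Siggers polymorphism from $\A$, and Theorem~\ref{thm:BZ} applies to $\CSP(\C)=\CSP(\A)$. If $\C$ is infinite, Lemma~\ref{lem:infinite} gives a pp-formula in two variables that defines in $\C$ a digraph homomorphically equivalent to $(\Q,<)$. The same formula defines the required $\rho$ in $\A$.

Finally, if (a) and (b) both held, then $(\Q,<)$ would be homomorphically equivalent to a finite digraph. This is impossible, since a finite acyclic digraph has no arbitrarily long directed walks.
\end{proof}

A structure has the \emph{strict order property} if it defines a partial order on tuples with arbitrarily long chains. Stable structures, and more generally simple ones, do not have it.

\begin{cor}\label{cor:nsop}
An $\omega$-categorical template with a Siggers polymorphism is tractable if it does not have the strict order property.
\end{cor}

\begin{proof}
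In case (b) of Theorem~\ref{thm:main}, the transitive closure of $\rho$ is a strict partial order with an infinite chain. It is invariant under automorphisms and therefore definable. So case (a) must hold.
\end{proof}

In particular, the failure of dichotomy among stable $\omega$-categorical structures \cite{BBHS} cannot involve a template with a commutative polymorphism.

\section{Varieties of CI-groupoids}\label{sec:CI}

An identity is \emph{irregular} if some variable occurs on only one side of it. The identities of the two-element semilattice are exactly those that are not irregular. A variety is called irregular if it satisfies an irregular identity. We now look for conditions on a CI-groupoid that exclude case (b) of Theorem~\ref{thm:main}.

\subsection{Invariant orders}

The first lemma is closely related to the characterization of $n$-permutability by Valeriote and Willard \cite{VW}. For CI-groupoids there is a direct proof.

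\begin{lem}\label{lem:poset}
Suppose that a CI-groupoid has an invariant partial order other than equality. Then one of its subgroupoids maps homomorphically onto the two-element semilattice.
\end{lem}

\begin{proof}
Take $a<b$. The interval $I=[a,b]$ is a subgroupoid. If $ub=b$ for some $u\in I\setminus\{b\}$, then $\{u,b\}$ is a semilattice. If not, then $uv\le ub<b$ for all $u\in I\setminus\{b\}$ and $v\in I$. In that case the map sending $b$ to $1$ and the rest of $I$ to $0$ is a homomorphism onto $(\{0,1\},\wedge)$.
\end{proof}

By a \emph{chain} in a binary relation $\rho$ we mean a linearly ordered family $(a_i)$ such that $a_i\mathrel{\rho}a_j$ whenever $i<j$.

\begin{lem}\label{lem:acyclic}
Suppose that a CI-groupoid $\mathbf{A}$ has an invariant binary relation $\rho$ with arbitrarily long finite chains and no directed cycle. Then $\mathbf{A}$ satisfies no irregular identity.
\end{lem}

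\begin{proof}
We may pass to an elementary extension of $(A,\cdot,\rho)$, since this affects neither the hypotheses nor the identities. So assume that there is a chain $(a_q)_{q\in\Q}$. The set $B$ of all chains $u\colon\Q\to A$ is a subgroupoid of $\mathbf{A}^{\Q}$. For $u,v\in B$, write $u\preceq v$ if for all $q<q'$ there is a directed $\rho$-walk of positive length from $u(q)$ to $v(q')$. This relation is reflexive, and it is transitive because $\Q$ is dense.

We check that $\preceq$ is invariant. Let $u\preceq v$ and $q<q'$, and choose $q''$ strictly between $q$ and $q'$. There is a walk from $u(q'')$ to $v(q')$, and there are walks of every positive length from $u(q)$ to $u(q'')$. Hence there are walks of every sufficiently large length from $u(q)$ to $v(q')$. If also $u'\preceq v'$, we may multiply two walks of equal length term by term, and we obtain $uu'\preceq vv'$.

Let $\alpha(q)=a_q$ and $\beta(q)=a_{q+1}$. Then $\alpha\preceq\beta$. We cannot have $\beta\preceq\alpha$, as this would give a closed walk from $\beta(0)=a_1$ to $\alpha(1)=a_1$. So the quotient of $B$ by the congruence ${\preceq}\cap{\succeq}$ has an invariant partial order other than equality. By Lemma~\ref{lem:poset}, the variety generated by $\mathbf{A}$ contains the two-element semilattice.
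\end{proof}

\subsection{Semilattices of irregular groupoids}

The main theorem of \cite{BF} lifts tractability from the blocks of a semilattice congruence to the whole of a finite algebra. Here is a counterpart for infinite CI-groupoids. It needs no pseudopartition operation.

\begin{thm}\label{thm:blocks}
Let $\A$ be an $\omega$-categorical template with a commutative, idempotent binary polymorphism. Suppose that the resulting groupoid $\mathbf{A}$ has a congruence $\sigma$ such that
\begin{enumerate}[\normalfont(1)]
\item $\mathbf{A}/\sigma$ is a semilattice with no infinite linearly ordered subset, and
\item each block of $\sigma$ satisfies an irregular identity.
\end{enumerate}
Then the core of $\A$ is finite, and $\A$ is tractable.
\end{thm}

\begin{proof}
Suppose that case (b) of Theorem~\ref{thm:main} holds. Then $\mathbf{A}$ has an invariant acyclic relation $\rho$ with a chain $(a_q)_{q\in\Q}$.

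Regard $\mathbf{A}/\sigma$ as a join semilattice. For a nonempty open interval $J$, consider the finite joins of elements $a_q/\sigma$ with $q\in J$. By (1) there is a greatest such join, $t(J)$. Again by (1), we can choose $J$ so that $t(J)$ is minimal. Then $t(J')=t(J)$ for every nonempty open interval $J'\subseteq J$.

Given $n$, take nonempty open intervals $J_1<\dots<J_n$ inside $J$. For large enough $m$ there are $q_{i1},\dots,q_{im}\in J_i$, not necessarily distinct, such that each product
\[ b_i=(\cdots(a_{q_{i1}}a_{q_{i2}})\cdots)a_{q_{im}} \qquad(1\le i\le n) \]
lies in the block $t(J)$. Since $\rho$ is invariant, $b_1,\dots,b_n$ is a chain. Thus the block $t(J)$, which is a subgroupoid, contains arbitrarily long chains. This contradicts (2) and Lemma~\ref{lem:acyclic}.
\end{proof}

\begin{cor}\label{cor:varieties}
For a variety $\mathcal{V}$ of CI-groupoids the following are equivalent.
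\begin{enumerate}[\normalfont(a)]
\item $\mathcal{V}$ is irregular.
\item Every $\omega$-categorical template $\A$ with a polymorphism $\cdot$ such that $(A,\cdot)\in\mathcal{V}$ has a finite core.
\end{enumerate}
When these conditions hold, all such templates are tractable.
\end{cor}

\begin{proof}
If $\mathcal{V}$ is irregular, apply Theorem~\ref{thm:blocks} with $\sigma=A^2$. If not, $\mathcal{V}$ contains $(\Q,\min)$, and $\min$ is a polymorphism of $(\Q,<)$.
\end{proof}

The corollary covers the squags, which satisfy $x(xy)\approx y$. Bergman and Failing show that every CI-groupoid satisfying $x(y(yz))\approx((xy)y)z$ is a semilattice of squags \cite[Section~6]{BF}. Theorem~\ref{thm:blocks} applies to such a groupoid whenever that semilattice satisfies (1).

\subsection{Distinguishing examples}

A finite template has a Siggers polymorphism if and only if, for some $n\ge2$, it has an $n$-ary polymorphism satisfying the weak near-unanimity identities
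\begin{equation}\label{eq:wnu}
w(y,x,\dots,x)\approx w(x,y,x,\dots,x)\approx\dots\approx w(x,\dots,x,y);
\end{equation}
see \cite{MM,Sig,BOP}. For $\omega$-categorical templates neither implication holds.

\begin{ex}
On $\N$, let $w(x,y,z)=2a$ if at least two of the arguments equal $a$. Let $w$ map the remaining triples injectively to odd numbers. Two triples with the same value agree in some coordinate. So $w$ is a polymorphism of $\Kw$, and it satisfies \eqref{eq:wnu}. Hence \eqref{eq:wnu} cannot replace the Siggers identity in Theorem~\ref{thm:main}.
\end{ex}

\begin{ex}
Let $X_n\subseteq\Q^n$ consist of the tuples whose least entry occurs an even number of times. Compose the map $(x,y)\mapsto(\min(x,y),[x=y])$ with an embedding of the lexicographic order $\Q\times\{0,1\}$ into $\Q$. The result is commutative and preserves $X_3$; it is essentially the operation $\mathrm{mx}$ of Bodirsky and K\'ara \cite{BK}. For $n\ge4$,
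\[ X_n(x_1,\dots,x_n)\iff\exists h\,\bigl(X_3(x_1,x_2,h)\wedge X_{n-1}(h,x_3,\dots,x_n)\bigr). \]
Let $\A$ have universe $\Q\times\Z_2$. Its relations are $X_3$ on the first coordinates, and $x+y+z=0$ and $x=1$ on the second. It has a Siggers polymorphism, defined coordinatewise.

For odd $n$, the relation $X_n$ contains every permutation of $(1,0,\dots,0)$ and no constant tuple. For even $n$, the same is true of the pp-definable relation $x_1+\dots+x_n=1$ on $\Z_2$. An operation satisfying \eqref{eq:wnu} would produce a constant tuple in either relation. So $\A$ has no such polymorphism of any arity.
\end{ex}

\section{The structure of finitely homogeneous cores}\label{sec:hom}

We return to case (b) of Theorem~\ref{thm:main}. A structure is \emph{homogeneous} if isomorphisms between its finite substructures extend to automorphisms. It is \emph{finitely homogeneous} if it has the same automorphisms as a homogeneous structure $\B$ of finite relational signature. We call $\B$ \emph{finitely bounded} if there is an $m$ such that a finite structure embeds in $\B$ whenever all of its substructures with at most $m$ elements do.

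Most finitely homogeneous structures are not finitely bounded, and their CSPs can be undecidable. Distality prevents this. Simon \cite{Sim22} showed that distal finitely homogeneous structures are finitely axiomatizable, and the argument below is in the same spirit. It rests on the following theorem of Chernikov and Simon.

\begin{thm}[{\cite[Theorem~21]{CS}}]\label{thm:honest}
In a distal structure, for each formula $\varphi(x,y)$ there is a formula $\theta(x,z)$ with the following property. For every finite set $S$ with $|S|\ge2$ and every $a$, there is a tuple $c$ from $S$ such that $\theta(a,c)$ holds, and every $a'$ satisfying $\theta(a',c)$ agrees with $a$ on $\varphi(x,b)$ for all tuples $b$ from $S$.
\end{thm}

\begin{thm}\label{thm:np}
Let $\A$ be an $\omega$-categorical template with a Siggers polymorphism and a finitely homogeneous core $\C$. Then $\C$ is a first-order reduct of a finitely bounded homogeneous structure, and $\CSP(\A)$ lies in $\mathbf{NP}$.
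\end{thm}

\begin{proof}
Let $\B$ be homogeneous with the same automorphisms as $\C$, and with finitely many relations, each of arity at most $r\ge1$. By Theorem~\ref{thm:main} it is distal. Apply Theorem~\ref{thm:honest} to the finitely many atomic formulas. By homogeneity we obtain a number $d$ such that
\begin{itemize}
\item[$(**)$] for every element $b$ and finite set $S$, the type of $b$ over $S$ is implied by its type over a subset of $S$ with at most $d$ elements.
\end{itemize}

Let $\X$ be a finite structure all of whose substructures with at most $d+r+1$ elements embed in $\B$. We show by induction on $|X|$ that $\X$ embeds. Write $X=S\cup\{x\}$ with $x\notin S$. By induction we may take $S$ to be a substructure of $\B$. For $T\subseteq S$, let $Z(T)$ be the set of $b\in B$ for which the identity on $T$, together with $x\mapsto b$, is an embedding. Clearly $Z$ reverses inclusions. If $|T|\le d+r$, then by homogeneity $Z(T)$ is nonempty and consists of the realizations of one type over $T$.

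Among the finitely many $T\subseteq S$ with $|T|\le d$, choose one with $Z(T)$ minimal under inclusion. Let $U\subseteq S$ with $|U|\le r$. By $(**)$ there is $T'\subseteq T\cup U$ with $|T'|\le d$ and
\[ Z(T')=Z(T\cup U)\subseteq Z(T). \]
Minimality gives $Z(T)=Z(T\cup U)\subseteq Z(U)$. So any $b\in Z(T)$ lies in $Z(U)$ for all such $U$, and $x\mapsto b$ completes an embedding of $\X$. Hence $\B$ is finitely bounded.

The relations of $\C$ have quantifier-free definitions in $\B$. A solution of an instance is therefore certified by a map from its variables onto a finite structure in the signature of $\B$. One checks the constraints and the substructures with at most $d+r+1$ elements.
\end{proof}

For these templates, then, tractability would follow from the conjecture of Bodirsky and Pinsker. Distality alone does not bring them within reach of the usual Ramsey-theoretic methods. Bodirsky, Hubi\v{c}ka and Kone\v{c}n\'y \cite{BHK} have found a distal, finitely bounded homogeneous structure with no precompact Ramsey expansion.

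\section{Other infinite templates}\label{sec:other}

Commutative operations also govern optimization. Let $\Gamma$ be a finite set of \emph{cost functions} $D^r\to\Q$. An instance of $\VCSP(\Gamma)$ consists of a threshold and a sum of members of $\Gamma$ applied to variables, with nonnegative rational weights. It asks whether some assignment brings the sum down to the threshold. A pair $(\sqcap,\sqcup)$ of binary operations on $D$ is a \emph{multimorphism} of $\Gamma$ if
\[ f(\mathbf{x}\sqcap\mathbf{y})+f(\mathbf{x}\sqcup\mathbf{y})\le f(\mathbf{x})+f(\mathbf{y}) \]
for all $f\in\Gamma$ and all tuples $\mathbf{x},\mathbf{y}$. When $D$ is finite, $\VCSP(\Gamma)$ is in $\mathbf{P}$ or $\mathbf{NP}$-hard, and a multimorphism consisting of commutative operations places it in $\mathbf{P}$ \cite{TZ}.

The construction of \cite{BG} relies on hard constraints, so it does not show that these facts fail for infinite $D$. We now show that they do. The cost functions are the $k$-submodular relaxations of Iwata, Wahlstr\"om and Yoshida \cite{IWY}, and the linear program and its rounding follow the pattern of that paper and of \cite{Wah}.

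\begin{thm}\label{thm:valued}
For every $L\subseteq\{0,1\}^*$ there is a set $\Gamma$ of four cost functions on a countable set such that
\begin{enumerate}[\normalfont(1)]
\item each member of $\Gamma$ is at most binary and has values in $\{0,1,2\}$;
\item $\Gamma$ has a multimorphism of two commutative, idempotent operations;
\item $\VCSP(\Gamma)$ and $L$ are equivalent under polynomial-time Turing reductions.
\end{enumerate}
\end{thm}

\begin{proof}
Let $F$ be the free group on $g_0,g_1$, and identify binary strings with positive words in $F$. Put $K=F\times\Z_2$, $o=(1_F,0)$ and $D=K\cup\{\bot\}$. Let $d$ be the distance in the star with center $\bot$ and leaves $K$. Define three isometries of $D$, each fixing $\bot$, by
\[ \pi_i(w,\varepsilon)=(wg_i,\varepsilon)\quad(i=0,1),\qquad
   \pi_2(w,\varepsilon)=(w,\varepsilon+[w\in L]). \]
Let $\Gamma$ consist of $f(x)=d(o,x)$ and $f_i(x,y)=d(\pi_i(x),y)$ for $i=0,1,2$. Then (1) holds.

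For (2), let $\sqcap$ and $\sqcup$ be the commutative, idempotent operations satisfying, for distinct $a,b\in K$,
\[ a\sqcap b=a\sqcup b=a\sqcap\bot=\bot,\qquad a\sqcup\bot=a. \]
The first is a semilattice operation. The second satisfies $x(y(xz))\approx(xy)(xz)$, which defines the variety $\mathcal{S}_1$ of \cite{BF}. Each $\pi_i$ is an automorphism of both, so it suffices to verify the inequality for $d$ itself.

View the star as a metric tree. Let $m$ be the midpoint of $x,x'$ and $m'$ the midpoint of $y,y'$. Then $x\sqcap x'$ and $x\sqcup x'$ arise by rounding $m$ to a vertex toward and away from the center. Since $\lfloor t\rfloor+\lceil t\rceil=2t$ for $t\in\{0,\frac12,1\}$,
\[ d(x\sqcap x',y\sqcap y')+d(x\sqcup x',y\sqcup y')=2d(m,m')\le d(x,y)+d(x',y'). \]
The last step is the convexity of distance in a tree.

For (3), first note that $i_1\cdots i_n\notin L$ if and only if
\[ f(x_0)+\sum_{k=1}^n f_{i_k}(x_{k-1},x_k)+f_2(x_n,x_n) \]
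can be made zero. It remains to solve $\VCSP(\Gamma)$ with an oracle for $L$.

Given an instance, form a multigraph on its variables together with a root $r$, whose value is fixed at $o$. A term $f_i(u,v)$ becomes an edge $e=(u,v)$ with label $\pi_e=\pi_i$. A term $f(v)$ becomes an edge $(r,v)$ labelled by the identity. Let $c_e$ be the weight of the term. A walk may traverse an edge backwards, and then uses the inverse label. Call a closed walk $W$ from $r$ \emph{bad} if it uses no edge more than three times and the composite of its labels moves $o$. Consider the linear program
\begin{equation}\label{eq:lp}
\text{minimize }\sum_e c_ez_e\quad\text{subject to}\quad 0\le z_e\le2,\quad z(W)\ge2\ \text{ for all bad }W.
\end{equation}
Here $z(W)$ is the length of $W$ when each edge $e$ has length $z_e$. Any assignment $s$ gives a point $z_e=d(\pi_e(s(u)),s(v))$ of the same cost. It is feasible by the triangle inequality, since distinct leaves are at distance $2$.

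Next let $0\le z_e\le2$ be arbitrary. Compute a tree of shortest paths from $r$, and let $\delta(v)$ be the distance to $v$. Let $\lambda(v)\in K$ be the image of $o$ under the labels along the tree path to $v$. With the oracle this takes polynomial time. Call an edge $e=(u,v)$ in the component of $r$ \emph{twisted} if $\pi_e(\lambda(u))\neq\lambda(v)$. Then $z$ is feasible if and only if
\begin{equation}\label{eq:sep}
\delta(u)+z_e+\delta(v)\ge2\quad\text{for every twisted edge }e=(u,v).
\end{equation}
Indeed, a twisted edge and its two tree paths form a bad walk of that length. Conversely, every bad walk contains a twisted edge, and is at least as long as the left side of \eqref{eq:sep} for that edge. So we can separate, and the ellipsoid method \cite{GLS} solves \eqref{eq:lp} in polynomial time relative to $L$.

Finally, let $z$ be feasible. Choose $t$ uniformly from $(0,1)$. Put $s(v)=\lambda(v)$ if $\delta(v)<t$, and $s(v)=\bot$ otherwise. Then $s(r)=o$, and $s(v)\neq\bot$ with probability $h(v)=\max(0,1-\delta(v))$. Edges outside the component of $r$ cost nothing. If $e=(u,v)$ is twisted and $h(u),h(v)>0$, its expected cost before weighting is
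\[ h(u)+h(v)=2-\delta(u)-\delta(v)\le z_e, \]
by \eqref{eq:sep}. Every other edge has expected cost $|h(u)-h(v)|\le z_e$. Thus some assignment costs at most $\sum_e c_ez_e$, and the optimum of the instance equals that of \eqref{eq:lp}.
\end{proof}

\begin{cor}
Some finite-valued CSP with a commutative, idempotent multimorphism is undecidable. If $\mathbf{P}\neq\mathbf{NP}$, some such problem is neither in $\mathbf{P}$ nor $\mathbf{NP}$-hard.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:valued} to the halting problem, and to a language of intermediate Turing degree in $\mathbf{NP}$, as provided by Ladner \cite{Lad}.
\end{proof}

The sets $\Gamma$ just constructed define each element of $F\times\{0\}$ by an instance of cost zero, so they are far from $\omega$-categorical. We do not know whether any template falling under case (b) of Theorem~\ref{thm:main} fails to be tractable.

\end{document}
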